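\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Am}{A^{\mathrm{mod}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An $L^2$-Index Theorem for Connections of Finite Action]
{An $L^2$-Index Theorem for Connections of Finite Action on
$S^1\times\R^3$ and Other ALF Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Dirac operator coupled to a unitary connection over $S^1\times\R^3$,
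or over an ALF four-manifold of cyclic or dihedral type, is studied under
the sole hypothesis that the curvature is square-integrable. It is shown to
be Fredholm exactly when $1$ is not an eigenvalue of the holonomy at
infinity, and its index is computed. For instantons the formula is extended
to arbitrary holonomy. This counts the zero modes of every finite-action
instanton over every ALF gravitational instanton. An example shows that the
Fredholm and anti-self-duality hypotheses cannot both be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete Riemannian spin four-manifold and let $A$ be a smooth
unitary connection, with curvature $F$, on a hermitian bundle $E\to X$ of
rank $n$. When the chiral Dirac operators
$$
D_A^\pm:C^\infty(X,S^\pm\otimes E)\to C^\infty(X,S^\mp\otimes E)
$$
have finite-dimensional $L^2$ null-spaces, the difference of the dimensions
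is the $L^2$-index $\ind D_A^+$. Formulae for this number usually start from
a prescribed form of $A$ near infinity. The hypothesis that gauge theory
supplies is much weaker: $A$ has \emph{finite action}, that is, $F\in L^2$.

On $S^1\times\R^3$, Nye and Singer \cite{NS} treated connections which
extend smoothly to $S^1\times\overline B^3$ and are given on the boundary by
a connection and a parallel Higgs field over $S^2$. They determined when
$D_A^+$ is Fredholm, and found the index in that case. Leichtnam, Mazzeo and
Piazza \cite{LMP} and Moroianu \cite{Mo} extended the formula to general
fibred boundaries, again for Fredholm operators and connections smooth up to
the boundary. For related non-Fredholm operators with prescribed asymptotics
there is the weighted index theorem of Kottke \cite{Ko}.

If $A$ is anti-self-dual, its asymptotic form can be deduced from the
equation. Cherkis, Larra\'in-Hubach and Stern \cite{CLS} did this on the
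multi-Taub--NUT spaces, and computed the $L^2$-index, assuming that the
holonomy at infinity has distinct eigenvalues. Cherkis and Stern \cite{CS}
have since obtained quadratic curvature decay and the asymptotic form for
arbitrary holonomy, on these spaces and on $S^1\times\R^3$.

Here we prove the theorems of Nye and Singer for \emph{every} connection of
finite action, with no boundary condition, no field equation and no
pointwise bound on $F$. We then treat the non-Fredholm case for instantons,
and show that it can have no counterpart for general connections of finite
action. The metric need only be ALF. It need not be hyperk\"ahler, and its
end may be dihedral, as for the Atiyah--Hitchin manifold.

\subsection{Statement of results}\label{STR}

Let $\omega$ be the area form of the unit sphere, let $Y\to S^2$ be a
principal circle bundle whose generator $K$ has period $2\pi$, and let
$\theta$ be a connection form with
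$$
\theta(K)=1,\qquad d\theta=-\tfrac k2\,\omega,\qquad k\in\Z .
$$
The manifold $Z=(r_0,\infty)\times Y$ has a projection $\pi$ to the exterior
of a ball in $\R^3$. Give it the metric $g_0=dr^2+r^2g_{S^2}+\theta^2$ and
the orientation $dr\wedge\omega\wedge\theta$. The horizontal lifts of
$\p_1,\p_2,\p_3$, together with $K$, form the \emph{standard frame} of $Z$.
Let $G$ be either the trivial group (the \emph{cyclic} case) or the group
generated by an involution $\iota$ of $Y$ which covers the antipodal map and
satisfies $\iota^*\theta=-\theta$ (the \emph{dihedral} case).

\begin{definition}
A connected complete spin four-manifold $(X,g)$ is \emph{ALF} if the
complement of a compact set is identified with the oriented manifold $Z/G$
in such a way that, for some $0<\tau\le1$,
$$
|\nabla^j(g-g_0)|=O(r^{-\tau-j})\quad\text{for all }j\ge0,
$$
and the spin structure pulls back to the one defined by the standard frame.
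\end{definition}

From now on $X$ is ALF and $r$ is extended to a positive function on $X$.
The standard frame trivializes $S^\pm$ over $Z$, with connection forms
$O(r^{-1-\tau})$. In the dihedral case $d\iota=-1$ in this frame, so $\iota$
acts on $S^+=Z\times\C^2$ by a sign $\sigma$. Our convention is that
anti-self-dual forms act trivially on $S^+$.

The case $X=S^1\times\R^3$ has $k=0$ and $G=1$. After scaling, every
hyperk\"ahler ALF gravitational instanton is an example, with either
orientation. The condition on its metric is proved in \cite{CC}, and the
condition on its spin structure is forced by the parallel spinors.

Put $U=\exp(2\pi\nabla_K)$. This is the automorphism of $E$ over $Z$ inverse
to parallel transport round the fibres. We shall see that if $A$ has finite
action, the conjugacy class of $U$ tends in the $L^6$ sense to a class
$\Lambda$, the \emph{holonomy at infinity}. Write its distinct eigenvalues
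as $e^{2\pi i\mu}$, $0\le\mu<1$, with multiplicities $n_\mu$. Choose a smooth
real function $f_\mu$ on the unit circle, equal to $1$ near $e^{2\pi i\mu}$
and to $0$ near the other eigenvalues. The \emph{magnetic charges} are
\begin{equation}\label{charge}
q_\mu=\lim_{R\to\infty}q_\mu(R),\qquad
q_\mu(R)=\frac{i}{4\pi^2}\int_{\{R\}\times Y}\tr\big(f_\mu(U)F\big)\wedge\theta .
\end{equation}
These limits exist, and $q_\mu-k\mu n_\mu$ is an integer. Let $W^1$ be the
space of sections $\psi$ with $\psi$ and $\nabla_A\psi$ in $L^2$.

\begin{theorem}\label{thm:fredholm}
Let $A$ have finite action. Then $D_A^+:W^1\to L^2$ is Fredholm if and only
if $1$ is not an eigenvalue of $\Lambda$.
\end{theorem}

\begin{theorem}\label{thm:index}
If $A$ has finite action and $D_A^+$ is Fredholm, then
\begin{equation}\label{index1}
\ind D_A^+=\int_X\hat A(X)\ch(E)+\frac1{|G|}\sum_\mu
\Big[\big(\mu-\tfrac12\big)q_\mu-\tfrac k2\,n_\mu\big(\mu^2-\mu+\tfrac16\big)\Big].
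\end{equation}
\end{theorem}

The integrand is the Chern--Weil form, which is absolutely integrable. The
connections of \cite{NS} have finite action, and for them $q_\mu$ is the
degree of an eigenbundle over the sphere at infinity and $\sum q_\mu=0$.
Then \eqref{index1} reads $\int\ch(E)+\sum\mu q_\mu$, which is their formula
in the form given in their appendix.

To go beyond the Fredholm case we need finer data. Let $\cO(m)\to S^2$ be
the line bundle of degree $m$, with its connection $b_m$ of curvature
$-\frac i2m\omega$. For $0\le\mu<1$ and $q=m+k\mu$, let $L(\mu,q)$ be the
pull-back of $\cO(m)$ to $Z$ with the connection
$$
b_m+i\Big(\mu-\frac q{2r}\Big)\theta .
$$

\begin{definition}
A \emph{model} is a $G$-invariant connection $\Am$ on $E$, defined over $Z$
for large $r$, which is isomorphic there to $\bigoplus_{a=1}^nL(\mu_a,q_a)$.
We call $A$ \emph{asymptotically abelian} if $|F|=O(r^{-2})$ and
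$|A-\Am|=o(r^{-1})$ for some model.
\end{definition}

In the dihedral case $\iota$ acts on the space of parallel sections of
$\Am$, which is spanned by the summands $L(0,0)$. Let $\varrho$ be $\sigma$
times the trace of this action. In the cyclic case put $\varrho=0$. Finally,
put
$$
\beta(\mu,q)=
\begin{cases}
(\mu-\frac12)q-\frac k2(\mu^2-\mu+\frac16)&\text{if }0<\mu<1,\\[2pt]
\frac12|q|-\frac k{12}&\text{if }\mu=0.
\end{cases}
$$

\begin{theorem}\label{thm:asd}
Let $A$ have finite action and be anti-self-dual outside a compact set.

\emph{(i)} $A$ is asymptotically abelian.

\emph{(ii)} The $L^2$ null-spaces of $D_A^\pm$ are finite-dimensional, and
\begin{equation}\label{index2}
\ind D_A^++h=\int_X\hat A(X)\ch(E)+\frac1{|G|}\sum_{a=1}^n\beta(\mu_a,q_a)
-\frac\varrho4 .
\end{equation}
Here $h$ is the dimension of the space of solutions of $D_A^+\psi=0$ with
$r^{-1/2}\psi\in L^2$, modulo those in $L^2$. It vanishes unless
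$(\mu_a,|q_a|)=(0,1)$ for some $a$.

\emph{(iii)} If $A$ is anti-self-dual everywhere and $X$ has non-negative
scalar curvature, then $h=0$ and $D_A^+$ is injective on $L^2$. Thus
$\dim\ker_{L^2}D_A^-$ is minus the right-hand side of \eqref{index2}.
\end{theorem}

On $S^1\times\R^3$, and on multi-Taub--NUT spaces with the hyperk\"ahler
orientation, part (i) is due to Cherkis and Stern \cite{CS}, and
\eqref{index2} is a modest extension of \cite[Theorem D]{CLS}. (That formula
uses the same one-sided limit at $\mu=0$ for both signs of the charge. The
absolute value in $\beta(0,q)$ is required by the symmetry
$E\mapsto\overline E$.) What is chiefly new in Theorem~\ref{thm:asd} is that
it covers general ALF metrics and dihedral ends.

One would like a single index theorem for all connections of finite action.
There is none:

\begin{proposition}\label{prop:example}
The trivial line bundle over $S^1\times\R^3$ carries connections of
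arbitrarily small action, with $|F|=O(r^{-2}\log r)$, for which
$\ker_{L^2}D_A^+$ is infinite-dimensional.
\end{proposition}

\subsection{A sketch of the proofs}

The derivative of $U$ is controlled by $F$. In \S\ref{sec:hol} this yields
$\Lambda$ and the charges, as in the treatment of finite-energy Higgs fields
by Jaffe and Taubes \cite{JT} and Groisser \cite{Gr}. It also yields a
canonical splitting of $A$ wherever $U$ is close to $\Lambda$.

The splitting is used twice in \S\ref{sec:asym}. Combined with the
Yang--Mills flow on a well-chosen slice $r=R$, it shows that any connection
of finite action can be changed into a model near infinity at a small cost
in action. Combined with the Chern--Simons formula, it gives a differential
inequality with sharp constant for the action of an instanton, which proves
Theorem~\ref{thm:asd}(i). Such inequalities are familiar on cylindrical ends
\cite{Do}.

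Theorem~\ref{thm:fredholm} is proved in \S\ref{sec:fredholm}. In
\S\ref{sec:index} we compute the index of an asymptotically abelian
connection. As in \cite{Mo,CLS} we pass to the metric $r^{-2}g$, and as in
\cite{LMP} we reduce to the Atiyah--Patodi--Singer theorem.
Theorem~\ref{thm:index} then follows by approximation. The $\eta$-invariants
are computed in Appendix~\ref{sec:eta}.

\subsection{Application: zero modes in the background of an instanton}

Let $A$ be an anti-self-dual connection of finite action on $S^1\times\R^3$,
and let $\cN(t)$ be the dimension of the $L^2$ null-space of
$D^-_{A-it\theta}$. This is the rank of the Nahm transform at $t$. For every
real $t$, writing $\{\cdot\}$ for the fractional part,
$$
\cN(t)=\frac1{8\pi^2}\int|F|^2-\sum_a\beta(\{\mu_a-t\},q_a).
$$
In particular, at a point where the operator is not Fredholm,
$$
\cN(t)=\cN(t-0)-\sum_{\mu_a\equiv t,\ q_a>0}q_a
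=\cN(t+0)-\sum_{\mu_a\equiv t,\ q_a<0}|q_a| .
$$
This matches the rank of the continuing block in the Nahm data which
Charbonneau and Nagy \cite{CN} use for monopoles with arbitrary symmetry
breaking.

Two examples check the constants. On Taub--NUT space, $k=1$ and
$\int\hat A=\frac1{12}$. The abelian instanton $iq(1+1/2r)^{-1}\theta$, with
$q>0$, has $\mu=\{q\}$ and $\int\ch=-q^2/2$. We obtain $l(l+1)/2$ zero
modes, where $l$ is the largest integer \emph{strictly} less than $q$; this
is Pope's count (see \cite{JS}). On a gravitational instanton of type $D_m$,
we have $k=2m-4$, $\sigma=1$ and $\int\hat A=(m+1)/12$. For the trivial line
bundle \eqref{index2} gives $\frac{m+1}{12}-\frac{2m-4}{24}-\frac14=0$, as
it must.

\section{On the holonomy of connections of finite action}\label{sec:hol}

Objects on the end of $X$ are regarded as $G$-invariant objects on $Z$.
Norms and integrals on $Z$ refer to $g_0$, with $|T|^2=\tr T^*T$ for
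endomorphisms and $|F|^2=\sum_{i<j}|F_{ij}|^2$. We write
$$
Y_R=\{R\}\times Y,\qquad Z_R=(R,\infty)\times Y,\qquad I(R)=\int_{Z_R}|F|^2 .
$$
The letter $\xi$ denotes the horizontal lift of a vector field on the base,
so $[\xi,K]=0$.

\subsection{The holonomy at infinity and the charges}

Since $[\nabla_\xi,\nabla_K]=F(\xi,K)$, Duhamel's formula gives
\begin{equation}\label{duhamel}
(\nabla_\xi U)U^{-1}=\int_0^{2\pi}e^{s\nabla_K}F(\xi,K)e^{-s\nabla_K}\,ds,
\qquad\nabla_KU=0 .
\end{equation}
The integrand is the parallel transport of $F(\xi,K)$ along the fibre.
Identify the conjugacy classes of $U_n$ with $(\R/\Z)^n/S_n$, carrying the
Euclidean distance. This is the quotient of $1/2\pi$ times the bi-invariant
distance on $U_n$. So for any class $\Lambda$ the function
$u=\dist([U],\Lambda)$, which is constant on fibres, satisfies
\begin{equation}\label{du}
|\xi u|\le\frac1{2\pi}\int_{\text{fibre}}|F(\xi,K)|\qquad\text{almost everywhere}.
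\end{equation}

\begin{lemma}\label{lem:limit}
If $A$ has finite action, there is a unique class $\Lambda$ for which
$u\in L^6$. The limits \eqref{charge} exist and do not depend on $f_\mu$.
With $C$ depending only on $k$, $\Lambda$ and $f_\mu$,
\begin{gather}
\|u\|_{L^6(Z_R)}+\|u/r\|_{L^2(Z_R)}\le CI(R)^{1/2},\label{sobolev}\\
\frac1R\int_{Y_R}u^2\le\int_{Z_R}|F(\p_r,K)|^2,\label{trace}\\
|q_\mu-q_\mu(R)|\le C\big(I(R)+(I(R)/R)^{1/2}\big).\label{qerror}
\end{gather}
\end{lemma}

\begin{proof}
A function on $\{r>R\}\subset\R^3$ with gradient in $L^2$ differs from a
unique constant by an $L^6$ function, and the latter obeys the Sobolev and
Hardy inequalities with constants independent of $R$. By \eqref{duhamel}
this applies to the coefficients of the characteristic polynomial of $U$.
The resulting constants are the coefficients of some class $\Lambda$,
because the set of classes is compact, and each set $\{u>\delta\}$ has
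finite volume. By \eqref{du} the same fact applies to $u$, whose constant
must be $0$. This proves \eqref{sobolev}; uniqueness holds because the
volume is infinite. On almost every ray $u\to0$, so
$u(R)^2\le R^{-1}\int_R^\infty|\p_ru|^2r^2dr$. With \eqref{du} this gives
\eqref{trace}.

The exterior derivative of the integrand in \eqref{charge} is
$$
\tr\big(\nabla f_\mu(U)\wedge F\big)\wedge\theta+\tr\big(f_\mu(U)F\big)\wedge d\theta .
$$
This is bounded by $C(|\nabla U|+r^{-2})|F|$, so Stokes' theorem gives the
limit and \eqref{qerror}. Changing $f_\mu$ changes $q_\mu(R)$ by at most
$C\int_{Y_R}u|F|$. This quantity is integrable against $dR/R$ by
\eqref{sobolev}, so it tends to zero along a sequence.
\end{proof}

\subsection{Splitting a connection along the fibres}

The endomorphism $\varphi$ in the next lemma is essentially the truncated
Higgs field used in \cite{CS}.

\begin{lemma}\label{lem:split}
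Given $\Lambda$, there are $\delta,C>0$ with the following property. Any
connection over $Z_R$ or $Y_R$ with $u\le\delta$ can be written as
$$
A=A^0+i\varphi\theta+a,
$$
where $\varphi$ is hermitian, $|\varphi|=u$, $\nabla^0_K\varphi=0$, $a(K)=0$,
and
$$
(E,A^0)=\bigoplus_\mu\,(\pi^*W_\mu,\ \pi^*B_\mu+i\mu\theta)
$$
for bundles with connection $(W_\mu,B_\mu)$ of rank $n_\mu$ over the base.
Let $F^0$ and $F^1$ be the curvatures of $A^0$ and $A^1=A^0+a$. On each
fibre,
\begin{equation}\label{abound}
\sup|a|+\sup|\nabla\varphi|+\|F^1(K,\cdot)\|_{L^2}\le C\|F\|_{L^2}.
\end{equation}
If $P$ is the fibrewise $L^2$ projection onto $\ker\nabla_K^0$ in $\End E$,
then
\begin{equation}\label{averages}
\nabla^0_\xi\varphi=-iPF(\xi,K),\qquad
F^0=P(F-a\wedge a)-i\varphi\,d\theta\quad\text{on horizontal vectors}.
\end{equation}
If $A$ is $G$-invariant and $\Lambda=\Lambda^{-1}$, then $A^0$,
$\varphi\theta$ and $a$ are $G$-invariant.
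\end{lemma}

\begin{proof}
For small $\delta$ there is a smooth real function $f$ on the circle with
$f(e^{2\pi i(\mu+s)})=s$ for $|s|\le\delta$ and every $\mu$. Put
$\varphi=f(U)$ and $A^1=A-i\varphi\theta$. Then $|\varphi|=u$ and
$\nabla_K\varphi=0$, and $U^1=\exp(2\pi\nabla^1_K)=Ue^{-2\pi i\varphi}$ lies
everywhere in the class $\Lambda$. Also
$F^1=F-i\nabla\varphi\wedge\theta-i\varphi\,d\theta$, so \eqref{duhamel}
bounds the last two terms of \eqref{abound}.

Because the class of $U^1$ is constant, $(\nabla^1_\xi U^1)(U^1)^{-1}$ has
at each point the form $\zeta-U^1\zeta(U^1)^{-1}$. It is therefore
orthogonal to every endomorphism that commutes with $U^1$. By
\eqref{duhamel}, $F^1(K,\xi)$ is $L^2$-orthogonal on each fibre to
$\ker\nabla^1_K$. The spectrum of $\nabla^1_K$ on $\End E$, with
multiplicities, is the same on all fibres. Hence there is a unique smooth
horizontal form $a$ with
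$$
\nabla^1_K\,a(\xi)=F^1(K,\xi),\qquad Pa(\xi)=0,
$$
and it satisfies \eqref{abound}. Put $A^0=A^1-a$. Then
$\nabla^0_K=\nabla^1_K$ and $F^0(K,\cdot)=0$. So $U^1$ is $A^0$-parallel,
and on each of its eigenbundles $A^0-i\mu\theta$ descends to the base.

Now $P$ commutes with $\nabla^0_\xi$ and with multiplication by $\varphi$,
and it annihilates $a(\xi)$. We obtain \eqref{averages} by applying it to
$$
F(\xi,K)=i\nabla^0_\xi\varphi-\nabla^0_Ka(\xi)+i[a(\xi),\varphi]
$$
and to the horizontal identity
$F=F^0+d_{A^0}a+a\wedge a+i\varphi\,d\theta$. Finally, $\iota$ takes $U$ to
$U^{-1}$ and so $\varphi$ to $-\varphi$, and the rest of the construction is
canonical.
\end{proof}

In the dihedral case the holonomy at infinity satisfies
$\Lambda=\Lambda^{-1}$ by uniqueness, and $\iota$ exchanges the summands
labelled $\mu$ and $-\mu$ modulo $1$. Moreover $k$ is even, since $\iota$
gives $\cO(k)$ a real structure over the antipodal map. Thus there is a flat
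line bundle $L(\frac12,0)$. It is isomorphic to its pull-back by $\iota$,
and after multiplication by a constant the isomorphism is an involution.
Tensoring with this equivariant flat bundle reduces questions about the
summand $\mu=\frac12$ to the case $\mu=0$.

\section{Finite action versus asymptotics}\label{sec:asym}

\subsection{Approximation by models}

\begin{proposition}\label{prop:approx}
Let $A$ have finite action. There are radii $R_j\to\infty$ and connections
$A_j$ on $E$ such that $A_j=A$ for $r\le R_j$, each $A_j$ is equal near
infinity to a model with the same $\Lambda$ as $A$, and
$\int_{Z_{R_j}}|F_{A_j}|^2\to0$.
\end{proposition}

\begin{proof}
Put
$$
\kappa=\kappa(R)=\int_{Y_R}\big(|F|^2+R^{-2}u^2+u^6\big).
$$
This is integrable in $R$, so there are arbitrarily large $R$ for which
$R\kappa$ is arbitrarily small. Fix such an $R$. The manifolds $Y_R$ have
uniformly bounded geometry, and the constants $C$ below are independent of
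$R$.

\textbf{Smoothing on the slice.}
On a closed three-manifold the Yang--Mills flow $\p_sA=-d_A^*F_A$ exists for
all time \cite{Ra}. Run it on $Y_R/G$ from the restriction of $A$, and call
the solution $A(s)$. The energy identity gives
$$
\|F(s)\|_2^2\le\kappa,\qquad\int_0^1\|\p_sA\|_2^2\,ds\le\kappa .
$$
The function $f=|F(s)|$ satisfies $(\p_s+d^*d)f\le C(f+f^2)$ weakly, and the
heat operator has norm at most $Cs^{-3/4}$ from $L^2$ to $L^\infty$ for
$s\le1$. Since $\|f^2\|_2\le\kappa^{1/2}\|f\|_\infty$, Duhamel's formula
shows that $b=\sup_{s\le1}s^{3/4}\|f\|_\infty$ obeys
$b\le C\kappa^{1/2}(1+b)$. Hence $\sup|F(1)|\le C\kappa^{1/2}$.

Let $u_1$ be the distance from $\Lambda$ of the holonomy of $A(1)$.
Applying \eqref{du} in the $s$-direction gives
$\|u_1-u\|_2\le\kappa^{1/2}$, so $u_1$ is small in $L^2+L^6$. Applying it
horizontally shows that $u_1$ has Lipschitz constant at most $1$. Therefore
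$\sup u_1\le\delta$ if $\kappa$ is small, and Lemma~\ref{lem:split} gives
$A(1)=A^0+i\varphi\theta+a$. By \eqref{abound} and \eqref{averages},
$\sup|a|\le C$ and
\begin{equation}\label{slice}
R^{-2}\|\varphi\|_2^2+\|a\|_2^2+\|F^1\|_2^2+\|F^0\|_2^2\le C\kappa .
\end{equation}

\textbf{Extension over the end.}
In radial gauge a connection over $Z$ is a path of connections over $Y$.
Keep the path given by $A$ for $r\le R$, and follow $A(r-R)$ for
$R\le r\le R+1$. Then move linearly to $A^1$ over $[R+1,2R]$, and linearly to
$A^0$ over $[2R,3R]$. The curvatures of the slices on these two segments are
$$
(1-s)F(1)+sF^1\qquad\text{and}\qquad(1-s)F^1+sF^0+(s^2-s)\,a\wedge a ,
$$
and the radial components are $O(|\varphi|/R)$ and $O(|a|/R)$. On $[R,3R]$
the metric is uniformly equivalent to a product, so by \eqref{slice} the
action there is at most $CR\kappa$. Continue with the constant path $A^0$ up
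to a large radius $R'$. As $F^0$ is horizontal, this adds at most
$C\kappa\int_R^\infty(R/r)^2dr=CR\kappa$.

Each $W_\mu\to S^2$ is smoothly isomorphic to a sum of bundles $\cO(m)$, and
a choice of isomorphisms defines a model $\Am$. In the dihedral case we make
the choice for $0<\mu<\frac12$ and transport it by $\iota$. The bundle $W_0$
descends to $\R P^2$, where every hermitian bundle has a flat unitary
connection; we use such a connection on this summand, and similarly for
$\mu=\frac12$. On each summand, $\Am-A^0$ is a fixed $1$-form from $S^2$
plus $\theta/r$ times a fixed endomorphism from $S^2$. Interpolating over
$[R',2R']$, and using $\Am$ beyond, therefore gives curvature $O(r^{-2})$
with a constant independent of $R'$. The action of this part tends to zero
as $R'\to\infty$.

Rounding the corners of the path changes the action arbitrarily little. We
obtain the $A_j$, with $R_j=R-1$, by letting $R\to\infty$ with
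$R\kappa\to0$.
\end{proof}

For a model, $q_\mu=\sum_{\mu_a=\mu}q_a\in k\mu n_\mu+\Z$. By \eqref{qerror}
at $R_j$, we have $q_\mu(A_j)\to q_\mu(A)$. Hence
\begin{equation}\label{qsame}
q_\mu(A)=q_\mu(A_j)\in k\mu n_\mu+\Z\qquad\text{for large }j .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:asd}(i)}

We use Uhlenbeck's regularity theorem \cite{Uh,DK}: on a unit ball, an
anti-self-dual connection of action less than $\epsilon_0$ satisfies
$|\nabla^jF|\le C_j\|F\|_{L^2}$ on the ball of half the radius. The
constants are uniform over $C^\infty$-compact sets of metrics.

In particular $F\to0$ uniformly. So $u$ is Lipschitz and in $L^6$, whence
$u\to0$ uniformly, and Lemma~\ref{lem:split} applies for large $r$. Use an
oriented orthonormal frame with $e_1=\p_r$ and $e_4=K$, and put
$$
F^T=F-F_{14}\,e^{14}-F_{23}\,e^{23},\qquad T(R)=\int_{Z_R}|F^T|^2 .
$$
The self-dual part of $F$ with respect to $g_0$ is $O(r^{-\tau}|F|)$.
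Consequently
\begin{equation}\label{almost}
\begin{gathered}
\tr F\wedge F\ge(1-Cr^{-\tau})|F|^2\,e^{1234},\\
2|F_{14}|^2,\ 2|F_{23}|^2\le(1+Cr^{-\tau})|F|^2-|F^T|^2 .
\end{gathered}
\end{equation}

\textbf{Decay of the action.}
Since $F^0$ is horizontal, $\tr F^0\wedge F^0=0$. The Chern--Simons formula,
applied from $A^0$ to $A^1$ and from $A^1$ to $A$, gives
$$
\tr F\wedge F=d\tr\Big(i\varphi\theta\wedge(F+F^1)+a\wedge(F^1+F^0)
-\tfrac13a\wedge a\wedge a\Big).
$$
Horizontal $3$-forms vanish on $Y_R$, so this primitive restricts there to
$$
2i\theta\wedge\tr(\varphi F)+u^2\,\theta\wedge d\theta
+\tr\big(a\wedge\theta\wedge F^1(K,\cdot)\big).
$$
By \eqref{abound} its integral is at most
$\int_{Y_R}\big(2u|F_{23}|+CR^{-2}u^2+C|F|^2\big)$ in absolute value. This
bound is integrable against $dR/R$, so it tends to zero along a sequence of
radii. Stokes' theorem and the inequality
$2u|F_{23}|\le u^2/R+R|F_{23}|^2$ now give
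$$
(1-CR^{-\tau})I\le\Big(1+\frac CR\Big)\frac1R\int_{Y_R}u^2
+R\int_{Y_R}|F_{23}|^2-CI' .
$$
By \eqref{trace} and \eqref{almost}, the right-hand side is at most
$$
\tfrac12(I-T)+CR^{-\tau}I-\tfrac12(1+CR^{-\tau})RI' .
$$
Using $T\le I$ we obtain $(1-CR^{-\tau})I+T\le-RI'$, that is,
$$
(RI)'\le CR^{-1-\tau}(RI)-T .
$$
Thus $RI$ is bounded and $T$ is integrable. Since $T$ is decreasing,
\begin{equation}\label{decay}
I(R)=O(R^{-1}),\qquad T(R)=o(R^{-1}).
\end{equation}

\textbf{Pointwise estimates.}
Let $x\in\R^3$ with $|x|=R$. Take the universal cover of the preimage of the
ball of radius $R/2$ about $x$. Over this ball $\theta=dz+\alpha$ with
$|\p^j\alpha|=O(R^{-1-j})$, so the metric $R^{-2}g$ on the cover tends
smoothly to the Euclidean metric as $R\to\infty$. A ball of $g$-radius $cR$
in the cover lies at most $CcR+1$ times over each point of $Z$. By
\eqref{decay} its action is less than $\epsilon_0$ for a small fixed $c$.
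The regularity theorem gives
$$
|\nabla^jF|=O(r^{-2-j})\qquad(j\ge0).
$$
On the same ball the $L^2$ norm of $F'=F^T+(F_{14}+F_{23})e^{14}$ tends to
zero. Interpolating with the bounds just obtained, $F'=o(r^{-2})$ and
$\nabla F'=o(r^{-3})$. Now
$$
F=-\tfrac i2N\Omega+F',\qquad N=2ir^2F_{23},\qquad
\Omega=\omega-r^{-2}dr\wedge\theta=r^{-2}(e^{23}-e^{14}).
$$
Here $N$ is bounded and $d\Omega=O(r^{-4})$. Multiplication by
$e^{23}-e^{14}$ is an isometry from $1$-forms to $3$-forms, so the Bianchi
identity gives $\nabla N=o(r^{-1})$.

Put $M=PN$, which descends to a bounded hermitian endomorphism of each
$W_\mu$. Since $a=O(r^{-2})$ and $\varphi\to0$, we find from
\eqref{averages} that
$$
\nabla^0M=o(r^{-1}),\qquad
F_{B_\mu}=-\tfrac i2(M-k\mu)\omega+o(r^{-2}),\qquad
\nabla^0_r\varphi=\frac M{2r^2}+o(r^{-2}).
$$
Integrating the last equation inwards along rays, and using the first, gives
$\varphi=-M/2r+o(r^{-1})$. Hence
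\begin{equation}\label{nearly}
A=\bigoplus_\mu\Big(\pi^*B_\mu+i\Big(\mu-\frac M{2r}\Big)\theta\Big)+o(r^{-1}).
\end{equation}

\textbf{Reduction to line bundles.}
Regard the base as a cylinder with metric $dt^2+g_{S^2}$, $t=\log r$. In this
metric $\nabla M$ and $F_{B_\mu}+\frac i2(M-k\mu)\omega$ are $o(1)$ as
$t\to\infty$. On a sphere $\{t\}\times S^2$, let $\Pi(s)$ be parallel
transport from a pole $y$ to $-y$ along the meridian of longitude $s$. Then
$\Pi^{-1}\Pi'=\pm i(M(y)-k\mu)+o(1)$. As $\Pi$ has period $2\pi$, the
eigenvalues of $M$ lie within $o(1)$ of $k\mu+\Z$. By continuity they
converge to numbers $q\in k\mu+\Z$.

The corresponding spectral projections have covariant derivative $o(1)$.
After an $o(1)$ change, therefore, $B_\mu$ is a sum of connections on
sub-bundles $W_{\mu,q}$. On such a sub-bundle $M=q+o(1)$, and
$W_{\mu,q}\otimes\cO(k\mu-q)$ has curvature $o(1)$.

A connection with curvature $o(1)$ on the cylinder has a unitary frame with
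connection form $o(1)$. Indeed, radial gauges give such frames over the
product of $[j,j+2]$ with each of two enlarged hemispheres. On a connected
overlap, two such frames differ by a map with derivative $o(1)$. After
multiplying one by a constant, the map is $C^1$-close to $1$, and a cut-off
joins the frames. Do this first for the hemispheres, and then for successive
$j$. With \eqref{nearly}, these frames give $A=\Am+o(r^{-1})$, which settles
the cyclic case.

In the dihedral case $\iota$ takes $M$ to $-M$, and so exchanges the
summands $(\mu,q)$ and $(-\mu,-q)$. When these are distinct, construct the
model on one and transport it to the other. There remain $(0,0)$ and
$(\frac12,0)$, and the second reduces to the first. In a frame of $W_{0,0}$
as above, $\iota$ is given by a unitary matrix $\gamma(x)$ with
$d\gamma=o(1)$ and $\gamma(-x)\gamma(x)=1$. Hence $\gamma^2=1+o(1)$. The
endomorphism $\gamma+\gamma^*$ is $\iota$-invariant, has covariant
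derivative $o(1)$, and has eigenvalues near $\pm2$. Split $W_{0,0}$
accordingly and choose frames again on the two pieces. In these frames
$\gamma=\pm1+o(1)$, and the gauge transformation $(\pm\gamma)^{1/2}$ makes
$\gamma=\pm1$ exactly. The product connection is then invariant, as
required. \qed

\section{Proof of Theorem~\ref{thm:fredholm}}\label{sec:fredholm}

Let $D_A=D_A^+\oplus D_A^-$. Since $X$ has bounded geometry, the Kato and
Sobolev inequalities give $\|\psi\|_p\le C\|\psi\|_{W^1}$ for $2\le p\le4$,
with $C$ independent of $A$. For $\psi$ compactly supported in $\{r>R\}$,
the Weitzenb\"ock formula gives
\begin{equation}\label{weitz}
\|\nabla\psi\|_2^2\le\|D_A\psi\|_2^2+C\big(I(R)^{1/2}+R^{-2}\big)\|\psi\|^2_{W^1}.
\end{equation}
A partition of unity shows that the graph norm of $D_A$ is equivalent to the
$W^1$ norm, so $D_A$ is self-adjoint on $W^1$. By Anghel's criterion
\cite{An}, it is Fredholm if and only if $\|D_A\psi\|_2\ge c\|\psi\|_2$ for
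some $c>0$ and all $\psi$ supported outside some compact set.

\subsection{Sufficiency}

Suppose that all the $\mu$ are at distance at least $d>0$ from $\Z$. On each
fibre, the eigenvalues of $-i\nabla_K$ on $E$ have absolute value at least
$d-u$. The spin connection form is $O(r^{-1})$, and
$\|u\psi\|_2\le\|u\|_6\|\psi\|_3$. So for $\psi$ as above, \eqref{sobolev}
gives
$$
d\,\|\psi\|_2\le C\|\nabla\psi\|_2+C\big(I(R)^{1/2}+R^{-1}\big)\|\psi\|_{W^1}.
$$
Together with \eqref{weitz} this proves the following uniform version of
Anghel's condition.

\begin{lemma}\label{lem:coercive}
Suppose $1$ is not an eigenvalue of $\Lambda$. There are
$c,\epsilon_1,R_*>0$, depending only on $X$ and $\Lambda$, such that
$\|D_A\psi\|_2\ge c\|\psi\|_2$ whenever $R\ge R_*$, $I(R)\le\epsilon_1$ and
$\psi$ is supported in $\{r>R\}$.
\end{lemma}

\subsection{Necessity}

Suppose $1$ is an eigenvalue of $\Lambda$. Let $Q\subset\R^3$ be a cube of
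fixed side $L$ which moves off to infinity. Write
$\pi^{-1}Q=Q\times S^1$ in such a way that $g$ tends to the product metric.
For $x\in Q$ there is a unit section $\zeta_x$ of $E$ over the fibre at $x$
with $|\nabla_K\zeta_x|\le u(x)$. Extend it by parallel transport along the
straight segments from $x$ in each $Q\times\{z\}$. The usual radial gauge
formula gives
$$
|\nabla\zeta_x|(y,z)\le Cu(x)+CL\int_0^1|F|(x+s(y-x),z)\,ds .
$$
For $f\ge0$ and $0\le s\le1$ we have
$\int_Q\int_Qf(x+s(y-x))\,dx\,dy\le8|Q|\int_Qf$. Averaging over $x$, we find
a choice of $x$ for which
$$
\int_{\pi^{-1}Q}|\nabla\zeta_x|^2\le C\int_{\pi^{-1}Q}\big(u^2+L^2|F|^2\big).
$$
The right-hand side tends to zero. Let $\psi$ be the product of $\zeta_x$, a
constant spinor, and a bump function scaled to $Q$. Then
$\|D_A\psi\|_2\le(C/L+o(1))\|\psi\|_2$. As $L$ is arbitrary, $D_A$ is not
Fredholm. Since $D_A^-$ is the adjoint of $D_A^+$, neither is $D_A^+$. \qed

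\subsection{Proof of Proposition~\ref{prop:example}}

We adapt the construction of Aharonov and Casher \cite{AC}. Use the complex
coordinates $w=x_1+ix_2$ and $x_3+iz$ on $\R^3\times S^1$. Then
$S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$, and $D_A^+=\sqrt2\,\bar\p_A$ on the
first summand. For $c>0$ put
$$
f=c\,\big(\log(2+r^2)\big)^2,\qquad A=\bar\p f-\p f .
$$
The curvature $2\p\bar\p f$ is $O(c\,r^{-2}\log r)$, so the action is
$O(c^2)$. The functions $w^le^{-f}$, $l\ge0$, are annihilated by $\bar\p_A$.
They all lie in $L^2$, because $e^{-f}$ decays faster than any power of $r$.
\qed

\section{Proof of the index theorems}\label{sec:index}

\subsection{Stability of the index}

The following lemma plays the part that Gromov--Lawson excision plays in
\cite{NS}. Its proof is a standard localization argument.

\begin{lemma}\label{lem:stable}
Let $D$ and $D_j$ be coupled Dirac operators for complete metrics on $X$.
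Suppose their metrics and connections agree within distance $\ell_j$ of a
compact set $X_0$, where $\ell_j\to\infty$. Suppose also that they all
satisfy $\|D\psi\|\ge c\|\psi\|$, with the same $c>0$, for $\psi$ supported
outside $X_0$. Then $\ind D_j^+=\ind D^+$ for large $j$.
\end{lemma}

\begin{proof}
All the operators are Fredholm. Decrease $c$ so that
$\|D\psi\|\ge c\|\psi\|$ on $(\ker D)^\perp$. Choose $\chi_1^2+\chi_2^2=1$
with $\chi_1=1$ near $X_0$, with $\chi_1$ supported where the operators
agree, and with $|d\chi_i|\le C/\ell_j$. Then
$$
\|D_j\psi\|^2=\|D(\chi_1\psi)\|^2+\|D_j(\chi_2\psi)\|^2
-\sum_i\big\||d\chi_i|\psi\big\|^2 .
$$
So the quotient $\|D_j\psi\|^2/\|\psi\|^2$ is at least $c^2-o(1)$ on the
orthogonal complement of $\chi_1\ker D$. On $\chi_1\ker D$ it is $o(1)$. By
the min-max principle, the spectral subspace of $D_j^\mp D_j^\pm$ for
$[0,c^2/2]$ has dimension $\dim\ker D^\pm$ when $j$ is large. The non-zero
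eigenvalues of the two chiralities are paired by $D_j$, and the result
follows.
\end{proof}

\subsection{Proof when $A$ is asymptotically abelian}

\begin{proposition}\label{prop:model}
The conclusions of Theorem~\ref{thm:asd}\emph{(ii)} hold for every
asymptotically abelian connection.
\end{proposition}

\begin{proof}
Let $\tilde D$ be the coupled Dirac operator of the complete metric
$\tilde g=r^{-2}g$. By conformal covariance, $\psi\mapsto r^{3/2}\psi$
identifies the solutions of $D_A\psi=0$ with $r^{-1/2}\psi\in L^2$ with the
$L^2$ null-space of $\tilde D$. Put $t=\log r$. Then $\psi\in L^2(g)$ if and
only if $e^{t/2}r^{3/2}\psi\in L^2(\tilde g)$.

\textbf{The operator on the end.}
For a positive function $\epsilon(t)$, consider the metric and connection
\begin{equation}\label{warped}
dt^2+g_{S^2}+\epsilon^2\theta^2,\qquad
\bigoplus_a\big(b_{m_a}+i\lambda_a\theta\big),\quad
\lambda_a=\mu_a-\tfrac12q_a\epsilon .
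\end{equation}
These are $G$-invariant, and for $\epsilon=e^{-t}$ they are $r^{-2}g_0$ and
$\Am$. Let $c_1,\dots,c_4$ be Clifford multiplication by an oriented
orthonormal frame which begins with $\p_t$ and ends with $K/\epsilon$, so
that $c_1c_4=c_2c_3$ on $S^+$. Multiply sections by $\epsilon^{1/2}$ and
identify $S^-$ with $S^+$ by $c_1$. The chiral Dirac operators of
\eqref{warped} become $\pm\p_t+\cB$, where $\cB$ is the Dirac operator of the
slice. The formula for the Dirac operator of a circle bundle \cite{AB} reads
\begin{equation}\label{slicedirac}
\cB=\cB_0+c_0\epsilon,\qquad\cB_0=H-i\epsilon^{-1}\Gamma\nabla_K .
\end{equation}
Here $c_0$ is a real constant depending only on $k$,
$H=-c_1(c_2\nabla_2+c_3\nabla_3)$ is the horizontal Dirac operator, and
$\Gamma=-ic_2c_3$ is an involution which anticommutes with $H$. In these
formulae $S^+$ carries the connection pulled back from the spin bundle of
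$S^2$.

Fix a summand, drop the index $a$, and expand in Fourier series along the
fibres. On the $p$th mode $\nabla_K=i(p+\lambda)$, and $H$ is the Dirac
operator of $S^2$ coupled to $\cO(m_p)$, where $m_p=m-kp$. It does not
depend on $t$, and $H^2=\nabla^*\nabla+\frac12+\frac12m_p\Gamma$. Its
non-zero eigenvalues are $\pm\sqrt{l(l+|m_p|)}$, $l\ge1$. Its kernel has
dimension $|m_p|$, and there $\Gamma=-\sign m_p$. Thus
\begin{equation}\label{onkernel}
\cB_0=-\sign(m_p)\,\frac{p+\lambda}\epsilon
=-\sign(m_p)\Big(\frac{p+\mu}\epsilon-\frac q2\Big)\qquad\text{on }\ker H .
\end{equation}
If $p+\mu\ne0$, then for small $\epsilon$ this has fixed sign and absolute
value at least $1$. If $p=\mu=0$, then $m_p=q$. In that case either $q=0$
and $\ker H=0$, or \eqref{onkernel} equals $|q|/2\ge\frac12$.

Let $J$ be $\sign H$ on $(\ker H)^\perp$ and $\sign\cB_0$ on $\ker H$. It is
a self-adjoint involution independent of $t$, so
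$\operatorname{Re}\langle\p_tv,Jv\rangle=0$ for compactly supported $v$. On
$(\ker H)^\perp$ it anticommutes with $\Gamma$, so there
$\operatorname{Re}\langle\cB_0v,Jv\rangle=\langle|H|v,v\rangle\ge\|v\|^2$.
Let $w(t)$ be a Lipschitz weight with $0\le w'\le\frac12$. Pairing with $Jv$
gives
\begin{equation}\label{weighted}
\big\|(\pm(\p_t-w')+\cB_0)v\big\|\ge\tfrac12\|v\| ,
\end{equation}
with one exception: for the upper sign, if some $(\mu_a,|q_a|)=(0,1)$, we
must take $w'=0$.

\textbf{Approximation by cylindrical ends.}
Fix a smooth non-decreasing function $\rho$ with $\rho(s)=s$ for $s\le0$ and
$\rho$ constant for $s\ge1$. Put $\epsilon_j(t)=e^{-j-\rho(t-j)}$. Define a
metric and connection on $X$ as follows. For $t\le j-1$ use $(\tilde g,A)$.
For $t\ge j$ use \eqref{warped} with $\epsilon=\epsilon_j$. In between,
interpolate with a fixed cut-off function of $t-j$. Call the resulting Dirac
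operator $D_j$.

On $\{t\ge t_0\}$ these data differ from \eqref{warped}, with
$\epsilon=\epsilon_j$, by $o(1)$ as $t_0\to\infty$, uniformly in $j$. This
holds in $C^2$ for the metric and in $C^0$ for the connection. The
curvatures of \eqref{warped} are uniformly bounded, so by the Weitzenb\"ock
formula the graph norm of its Dirac operator controls $\|\nabla v\|$. Hence
the difference of the two Dirac operators is $o(1)$ in graph norm, and so is
the term $c_0\epsilon$. For $t_0$ large, \eqref{weighted} therefore holds,
with $\frac14$ in place of $\frac12$, for $e^wD_j^\pm e^{-w}$ on
$\{t>t_0\}$. The same argument applies to $e^w\tilde D^\pm e^{-w}$.

Taking $w=0$, Lemma~\ref{lem:stable} shows that $\tilde D$ is Fredholm and
that $\ind\tilde D^+=\ind D_j^+$ for large $j$. For $t\ge j+1$ we have
$D_j^+=\p_t+\cB$ with $\cB$ constant and invertible. The theorem of Atiyah,
Patodi and Singer \cite{APS}, written with $t$ increasing outwards, gives
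$$
\ind D_j^+=\int_X(\hat A\ch)_j+\tfrac12\eta(\cB).
$$
For $t\le j-1$ the integrand is that of $(g,A)$, because the Pontryagin form
is conformally invariant. It vanishes for $t\ge j+1$. In between, the
curvatures are bounded, since $|F|=O(r^{-2})$, and the volume is
$O(e^{-j})$. So the integral tends to $\int_X\hat A(X)\ch(E)$. By
Lemma~\ref{lem:eta} below, $\ind\tilde D^+$ is the right-hand side of
\eqref{index2}.

\textbf{Return to $L^2$.}
Let $v\in\ker_{L^2}\tilde D^-$, and let $\chi$ be a cut-off supported in
$\{t>t_0\}$ and equal to $1$ for $t\ge t_0+1$. Apply the weighted estimate
to $e^w\chi v$, with $w=\frac12\min(t,t_1)$. It bounds $\|e^w\chi v\|$ by
$4\|e^w|d\chi|v\|$, which is independent of $t_1$ for large $t_1$. Hence
$e^{t/2}v\in L^2$, and $\ker_{L^2}\tilde D^-\cong\ker_{L^2}D_A^-$. By the
definition of $h$, it follows that $\ind\tilde D^+=\ind D_A^++h$. If no
$(\mu_a,|q_a|)$ equals $(0,1)$, the same argument applies to $\tilde D^+$
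and gives $h=0$.
\end{proof}

Parts (i) and (ii) of Theorem~\ref{thm:asd} are now proved. For (iii), let
$D_A^+\psi=0$ with $r^{-1/2}\psi\in L^2$. Let $\chi$ be a cut-off equal to
$1$ for $r\le R$ and to $0$ for $r\ge2R$. Since $F$ acts trivially on $S^+$
and the scalar curvature is non-negative,
$$
\|\nabla(\chi\psi)\|_2^2\le\big\||d\chi|\psi\big\|_2^2
\le\frac CR\int_X\frac{|\psi|^2}r\longrightarrow0 .
$$
So $\psi$ is parallel, and therefore zero. \qed

\subsection{Proof when $A$ only has finite action}

Suppose that $1$ is not an eigenvalue of $\Lambda$, and take the connections
$A_j$ of Proposition~\ref{prop:approx}. Fix $R\ge R_*$ with
$I(R)\le\epsilon_1/2$. For large $j$, Lemma~\ref{lem:coercive} applies to
$A$ and to $A_j$ with the same $R$ and $c$. By Lemma~\ref{lem:stable},
$\ind D_A^+=\ind D_{A_j}^+$ for large $j$.

Proposition~\ref{prop:model} computes the latter index, with $h=\varrho=0$
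because no $\mu_a$ vanishes. By \eqref{qsame} its boundary term is the sum
in \eqref{index1}. Its integral term converges to that of $A$, because the
connections agree for $r\le R_j$ and both have action $o(1)$ beyond. This
proves Theorem~\ref{thm:index}. \qed

\appendix
\section{The adiabatic limit of the $\eta$-invariant}\label{sec:eta}

For trivial $G$ and $\mu_a\ne0$, the limit below is a known evaluation of
the Bismut--Cheeger $\eta$-form; see \cite{NS,LH}. The term $\varrho/4$ is
Gilkey's $\eta$-invariant of the projective plane \cite{Gi1}. We give a
direct computation, which includes $\mu_a=0$ and fixes the signs. Recall
that $\eta$ is the value at $s=0$ of $\sum\sign(\nu)|\nu|^{-s}$, summed over
the eigenvalues $\nu$.

\begin{lemma}\label{lem:eta}
For the operator \eqref{slicedirac} on $Y/G$,
$$
\lim_{\epsilon\to0}\tfrac12\eta(\cB)=\frac1{|G|}\sum_a\beta(\mu_a,q_a)-\frac\varrho4 .
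$$
\end{lemma}

\begin{proof}
For small $\epsilon$ we have $|\cB_0|\ge\frac12$, so the straight path from
$\cB_0$ to $\cB$ consists of invertible operators. The derivative of $\eta$
along such a path is the integral of a local heat coefficient
\cite[\S1.13]{Gi2}. Here that coefficient is a universal polynomial in the
curvatures and the constant shift. These are bounded and the volume is
$O(\epsilon)$, so we may replace $\cB$ by $\cB_0$.

Work first on $Y$, with one summand. On $(\ker H)^\perp$ the operator
$\Gamma\sign H$ anticommutes with $\cB_0$, so only the eigenvalues
\eqref{onkernel} contribute. Put $q'=m+k\lambda$, so that
$m_p=q'-k(p+\lambda)$. Apart from a factor $\epsilon^s$, the $\eta$-function
is
$$
-\sum_{p+\lambda\ne0}m_p\frac{\sign(p+\lambda)}{|p+\lambda|^s}
=-q'\sum_{p+\lambda\ne0}\frac{\sign(p+\lambda)}{|p+\lambda|^s}
+k\sum_{p+\lambda\ne0}|p+\lambda|^{1-s}.
$$
The Hurwitz zeta function has $\zeta(0,x)=\frac12-x$ and
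$\zeta(-1,x)=-\frac12(x^2-x+\frac16)$. Hence, if $x=\{\lambda\}\ne0$,
$$
\tfrac12\eta=q'\big(x-\tfrac12\big)-\tfrac k2\big(x^2-x+\tfrac16\big).
$$
Let $\epsilon\to0$, so that $q'\to q$. If $\mu\ne0$, then $x\to\mu$. If
$\mu=0$, then $\lambda=-q\epsilon/2$, so $x\to1$ for $q>0$ and $x\to0$ for
$q<0$. If $\mu=q=0$, then $\lambda=q'=0$, and
$\frac12\eta=k\zeta(-1)=-k/12$. In every case the limit is $\beta(\mu,q)$.
This settles the cyclic case.

In the dihedral case $\iota$ commutes with $\cB_0$ and anticommutes with
$\nabla_K$. On $(\ker\nabla_K)^\perp$, passing to invariant sections
therefore halves all multiplicities. The space $\ker\nabla_K$ contributed
nothing on $Y$, and it remains to find its contribution on $Y/G$.

For small $\epsilon$ this space comes only from the summands $L(0,0)$.
Choose these so that $\iota$ acts on each by a sign $\sigma'$. For one of
them, $\ker\nabla_K$ consists of the $\C^2$-valued functions on $S^2$, on
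which $\cB_0=H$ and $\iota$ acts by $\psi(y)\mapsto\sigma\sigma'\psi(-y)$.
The eigenspace of $H$ with eigenvalue $-l$ has dimension $2l$. It consists
of the restrictions of the homogeneous polynomial solutions of degree $l-1$
of the Dirac equation on $\R^3$. The eigenspace with eigenvalue $l$ is its
image under $\Gamma$, which is an odd function of $y$. The invariant
spectrum is thus $\sigma\sigma'(-1)^ll$, $l\ge1$, with multiplicity $2l$.
Its contribution to $\frac12\eta$ is
$$
\sigma\sigma'\sum_{l\ge1}(-1)^ll^{1-s}\Big|_{s=0}=-\frac{\sigma\sigma'}4 .
$$
Adding over these summands gives $-\varrho/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Y. Aharonov and A. Casher, \emph{Ground state of a spin-$1/2$
charged particle in a two-dimensional magnetic field}, Phys. Rev. A
\textbf{19} (1979), 2461--2462.

\bibitem{AB} B. Ammann and C. B\"ar, \emph{The Dirac operator on
nilmanifolds and collapsing circle bundles}, Ann. Global Anal. Geom.
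\textbf{16} (1998), 221--253.

\bibitem{An} N. Anghel, \emph{An abstract index theorem on non-compact
Riemannian manifolds}, Houston J. Math. \textbf{19} (1993), 223--237.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral
asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc.
\textbf{77} (1975), 43--69.

\bibitem{CN} B. Charbonneau and \'A. Nagy, \emph{On the construction of
monopoles with arbitrary symmetry breaking}, arXiv:2205.15246.

\bibitem{CC} G. Chen and X. Chen, \emph{Gravitational instantons with faster
than quadratic curvature decay (I), (II)}, arXiv:1505.01790,
arXiv:1508.07908.

\bibitem{CLS} S. A. Cherkis, A. Larra\'in-Hubach and M. Stern,
\emph{Instantons on multi-Taub-NUT spaces I: asymptotic form and index
theorem}, arXiv:1608.00018.

\bibitem{CS} S. A. Cherkis and M. Stern, \emph{The asymptotic structure of
monopoles in $\R^3$, calorons, and ALF instantons}, arXiv:2510.15834.

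\bibitem{Do} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills
theory}, Cambridge University Press, 2002.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of
four-manifolds}, Oxford University Press, 1990.

\bibitem{Gi1} P. B. Gilkey, \emph{The eta invariant for even dimensional
$\mathrm{PIN}_c$ manifolds}, Adv. Math. \textbf{58} (1985), 243--284.

\bibitem{Gi2} P. B. Gilkey, \emph{Invariance theory, the heat equation, and
the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{Gr} D. Groisser, \emph{Integrality of the monopole number in
$SU(2)$ Yang--Mills--Higgs theory on $\R^3$}, Comm. Math. Phys. \textbf{93}
(1984), 367--378.

\bibitem{JT} A. Jaffe and C. Taubes, \emph{Vortices and monopoles},
Birkh\"auser, 1980.

\bibitem{JS} R. Jante and B. J. Schroers, \emph{Dirac operators on the
Taub-NUT space, monopoles and $SU(2)$ representations}, arXiv:1312.4879.

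\bibitem{Ko} C. Kottke, \emph{A Callias-type index theorem with degenerate
potentials}, arXiv:1210.3275.

\bibitem{LH} A. Larra\'in-Hubach, \emph{An application of the index theorem
for manifolds with fibered boundaries}, arXiv:1809.04066.

\bibitem{LMP} E. Leichtnam, R. Mazzeo and P. Piazza, \emph{The index of
Dirac operators on manifolds with fibered boundaries}, arXiv:math/0609614.

\bibitem{Mo} S. Moroianu, \emph{Fibered cusp versus $d$-index theory},
Rend. Semin. Mat. Univ. Padova \textbf{117} (2007), 193--203.

\bibitem{NS} T. M. W. Nye and M. A. Singer, \emph{An $L^2$-index theorem for
Dirac operators on $S^1\times\R^3$}, J. Funct. Anal. \textbf{177} (2000),
203--218; longer version, arXiv:math/0009144.

\bibitem{Ra} J. R{\aa}de, \emph{On the Yang--Mills heat equation in two and
three dimensions}, J. Reine Angew. Math. \textbf{431} (1992), 123--163.

\bibitem{Uh} K. Uhlenbeck, \emph{Removable singularities in Yang--Mills
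fields}, Comm. Math. Phys. \textbf{83} (1982), 11--29.

\end{thebibliography}

\end{document}
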